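\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\su}{\mathcal{SU}_C(2,K)}
\newcommand{\bp}{\mathbf{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cl}{\mathcal{L}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\ww}{\mathcal{W}}
\newcommand{\pgam}{\mathbf{P}\Gamma_{00}}
\newcommand{\trig}{g^1_3}
\newcommand{\trigg}{h^1_3}
\newcommand{\dual}{^{\vee}}

\title{The Brill--Noether cubic in genus 4\\ and a determinant of $2\theta$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $C$ be a smooth nonhyperelliptic complex projective curve of genus
$g>2$, let $J=\mathrm{Pic}^0(C)$, and let $\cl=\oo(2\Theta_\kappa)$,
where $\Theta_\kappa\subset J$ is the translate of $\Theta=W_{g-1}$ by a
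theta characteristic. A semistable rank 2 bundle $E$ with determinant
$K$ has a divisor $D_E\in|\cl|$, supported on those $L$ with
$h^0(E\otimes L)>0$, and $E\mapsto D_E$ embeds the moduli space $\su$ in
$|\cl|$ (\cite{B}, \cite{BV}, \cite{vGI}). The moduli space contains the
Brill--Noether locus $\ww^2$, the closure of the set of stable bundles
with $h^0\geq3$. The linear series contains the subspace $\pgam$ of
divisors with multiplicity at least four at the origin. The main result
of Oxbury, Pauly and Previato (\cite{OPP}, theorem 6.4) is that in
genus~4 the locus $\ww^2$ is the nodal cubic threefold
$\ct\subset\pgam=\bp^4$ of Donagi \cite{D} and Izadi \cite{I}, the node
being the sum of the two trigonal line bundles.

We give a shorter proof of this theorem, based on the multiplication map
\[
V_x\otimes H^0(KL)\longrightarrow H^0(K^2L).
\]
Here $L\in J$ is nontrivial, and $V_x\subset H^0(K)$ consists of the
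linear forms vanishing at a point $x$ of canonical space $\bp^3$. Both
sides have dimension~9. As a function of $L$, the determinant is the
$2\theta$-function of a bundle $E_x\in\ww^2$. As a function of $x$, it
is a cubic form vanishing on $C$. It therefore defines a linear map from
the ambient space of $\ct$ to $|\cl|$, and this map is the required
identification.

The proof in \cite{OPP} starts from Izadi's identification, which comes
from her study of the Prym map. It matches the lines of $\ct$ with
families of bundles, using her description of base loci, the geometry of
Hecke lines, and a separate argument for a vanishing theta-null. Huh
later gave another proof that $\ww^2$ is isomorphic to $\ct$, through a
moduli space of sheaves on the quadric containing $C$ when that quadric
is smooth \cite{H1}, and through bundles on its resolution when it is a
cone \cite{H2}. He does not compare the result with Izadi's threefold in
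$\pgam$. The argument below needs no Hecke lines and no sheaves on
surfaces, and it treats both kinds of quadric at once. It constructs
Izadi's identification instead of assuming it.

Several ideas are borrowed. The plan of parametrising $\ww^2$ by $\bp^3$
through the cubics containing $C$ is Huh's. The bundles $E_x$, and their
relation to globally generated bundles with three sections, are due to
van Geemen and Izadi \cite{vGI}; see also \cite{PP}, \S\S2.3--2.4, where
sections of their twists are computed by multiplication maps. The family
of extensions in proposition \ref{dense} is that of \cite{OPP}, 3.4 and
6.10. We prove what we need of all this. The simplification comes from
reading one determinant in both of its variables.

Section 1 recalls the cubic threefold and states the theorem
(\textbf{\ref{main}}). Section 2 shows that the bundles $E_x$ are dense
in $\ww^2$ (\textbf{\ref{dense}}). In section 3 we construct the
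determinant (\textbf{\ref{det}}) and find the span of the resulting
cubics (\textbf{\ref{span}}), from which the theorem follows. Section 4
is a complement: it obtains the equality $\ww^2=\pgam\cap\su$
(\textbf{\ref{cut}}) from Riemann--Roch, in place of the spectral curves
of \cite{OPP}.

\bigskip\noindent{\large\bf I Bundles}

\section{The nodal cubic threefold}

Besides the classical theory of curves we use two standard facts about
$2\theta$-divisors.

\begin{enumerate}
\item[(A)] The map $E\mapsto D_E$ is a morphism $\su\to|\cl|$, defined
by the determinant of cohomology \cite{B}. Thus, if a map between two
vector bundles on an open subset of $J$ computes the cohomology of the
family $E\otimes L$, then its determinant is an equation of $D_E$ there.
\item[(B)] A divisor of $|\cl|$ belongs to $\pgam$ if and only if it
contains the surface $C-C$, and
$\dim\Gamma_{00}=2^g-1-\frac12g(g+1)$ (\cite{vGvdG}, \cite{W}).
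\end{enumerate}
That the morphism in (A) is an embedding serves only to identify $\ww^2$
with its image.

Until section 4 the genus is 4, so that $\dim\Gamma_{00}=5$. Put
$V=H^0(K)$. The canonical curve $C\subset\bp^3$ is the complete
intersection of an irreducible quadric $Q$ and a cubic $F$; we use the
same letters for their equations. The cubic forms vanishing on $C$ make
up the 5-dimensional space
\[
I=QV\oplus\mathbf{C}F.
\]
The lines of $Q$ cut out the trigonal pencils $\trig$ and
$\trigg=K\otimes(\trig)^{-1}$, which may coincide. For $D=p+q\in S^2C$
we write $\overline D$ or $\overline{pq}$ for the secant or tangent line
spanned by $D$, and $W_2\subset\mathrm{Pic}^2(C)$ is the image of
$S^2C$.

Let $\bp^4$ be the space of lines in $I\dual$. Evaluation of cubics
gives a morphism
\[
\lambda:\bp^3\setminus C\longrightarrow\bp^4,\qquad
x\longmapsto\bigl(F(x):Q(x)x_1:\cdots:Q(x)x_4\bigr),
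\]
and $\ct$ is by definition the closure of its image. This is the cubic
threefold
\[
z_0\,Q(z_1,\ldots,z_4)=F(z_1,\ldots,z_4).
\]
It has a double point at $t_0=(1:0:0:0:0)$ with projectivised tangent
cone $Q$. Following \cite{OPP}, we call $t_0$ the node even when $Q$ is
singular. The map $\lambda$ contracts $Q\setminus C$ to $t_0$ and is
injective off $Q$. If $\overline{pq}\not\subset Q$, then the cubics of
$I$ have fixed part $p+q$ on this line, so $\lambda$ maps it to a line
$l_{pq}\subset\ct$.

\begin{theo}\label{main}
Let $C$ be any nonhyperelliptic curve of genus $4$.
\begin{enumerate}
\item There is a unique projective isomorphism $\iota:\bp^4\to\pgam$
which takes each line $l_{pq}$ to a pencil having $W_2-p-q$ in its base
locus.
\item It satisfies $\iota(\ct)=\ww^2$ and
$\iota(t_0)=\trig\oplus\trigg$.
\end{enumerate}
\end{theo}

\begin{rem}
Izadi's identification $\bp^4\cong\pgam$ has the property in part~1 (see
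\cite{OPP}, theorem 6.3 and the paragraph before it). By uniqueness it
equals $\iota$, so part~2 is exactly theorem 6.4 of \cite{OPP}. Her
result is not used in the proof of theorem \ref{main}.
\end{rem}

\section{Bundles with three sections}

For $x\in\bp^3\setminus C$ the net $V_x\subset V$ has no base points on
$C$. The exact sequence
\begin{equation}\label{ex}
0\to E_x\to V_x\otimes K\to K^2\to0
\end{equation}
therefore defines a rank 2 bundle $E_x$ with determinant $K$. Since
$E_x\dual\cong E_x\otimes K^{-1}$ is a subbundle of $V_x\otimes\oo$, the
bundle $E_x$ is globally generated. There is an injection
\[
\textstyle\bigwedge^2V_x\hookrightarrow H^0(E_x),\qquad
\alpha\wedge\beta\mapsto\alpha\otimes\beta-\beta\otimes\alpha,
\]
so $h^0(E_x)\geq3$. Every nonzero element of $\bigwedge^2V_x$ is of the
form $\alpha\wedge\beta$, and up to scalars these correspond to the
lines $\ell=\{\alpha=\beta=0\}$ through $x$. The zero divisor of the
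associated section is the scheme $\ell\cap C$. Hence
\begin{equation}\label{sub}
\oo(\ell\cap C)\subset E_x\quad\text{is a subbundle for every line
$\ell$ through $x$.}
\end{equation}

\begin{lemm}\label{stable}
If $x\notin Q$ then $E_x$ is stable. If $x\in Q\setminus C$ then $E_x$
is semistable and S-equivalent to $\trig\oplus\trigg$.
\end{lemm}

\begin{proof}
Suppose that $N\subset E_x$ is a line subbundle of degree $\geq3$. The
quotient has degree $\leq3$, so has at most two independent sections by
Clifford's theorem. Some nonzero section from $\bigwedge^2V_x$ therefore
lies in $N$, and $N=\oo(\ell\cap C)$ for a line $\ell$ through $x$. By
B\'ezout's theorem $\ell\subset Q$. So $x\in Q$, and $N$ is $\trig$ or
$\trigg$. Conversely, if $x\in Q\setminus C$, then a line of $Q$ through
$x$ gives such a subbundle by (\ref{sub}).
\end{proof}

\begin{prop}\label{dense}
The bundles $E_x$ with $x\notin Q$ are dense in $\ww^2$.
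\end{prop}

\begin{proof}
Let $E$ be stable with determinant $K$, and let $U\subset H^0(E)$ be a
3-dimensional subspace. If $U$ generates $E$, dualising the evaluation
map gives
\[
0\to E\dual\to U\dual\otimes\oo\to K\to0.
\]
As $H^0(E\dual)=0$, this identifies $U\dual$ with a base-point-free net
$V_x$. Then $E\cong E\dual\otimes K\cong E_x$, and $x\notin Q$ by lemma
\ref{stable}. We must show that this case is dense.

First, $E$ always has a nonzero section vanishing on some $D\in S^2C$.
If $E=E_x$, projection from $x$ cannot embed $C$, because no smooth
plane curve has genus~4. So $x$ lies on a secant or tangent line, and
(\ref{sub}) applies. If instead $U$ fails to generate $E$ at a point
$p$, then it contains two independent sections of $E(-p)$. Their wedge
product is a section of $K(-2p)$ and so vanishes at some point $q$. A
nonzero combination of the two is then a section of $E(-p-q)$. In either
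case stability forbids further zeros, so $E$ is an extension
\[
0\to\oo(D)\to E\to K(-D)\to0.
\]

For every $D\in S^2C$ we have $h^0(D)=1$ and $h^0(K-D)=2$. An extension
of this form thus has $h^0\leq3$, with equality exactly when its
coboundary map vanishes. By Serre duality this means that its class in
$H^0(2K-2D)\dual$ annihilates the image of
\[
S^2H^0(K-D)\longrightarrow H^0(2K-2D).
\]
These spaces have dimensions 3 and 5, and the map is injective because
$|K-D|$ is a pencil. The extensions with $h^0=3$ therefore form a family
parametrised by a rank 2 vector bundle over $S^2C$, which is an
irreducible variety. We have seen that it contains every stable bundle
with determinant $K$ and $h^0\geq3$. Since $h^0$ is constant in the
family, the members which are stable and globally generated form an open
set. This set is nonempty by lemma \ref{stable}, and hence dense.
\end{proof}

\bigskip\noindent{\large\bf II Divisors}

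\section{The determinant}

We now let $x$ and $L$ vary together.

\begin{prop}\label{det}
There is an element $\Delta\in I\otimes H^0(J,\cl)$ such that, for every
$x\in\bp^3\setminus C$, the section $\Delta(x,\cdot)$ is nonzero with
divisor $D_{E_x}$.
\end{prop}

\begin{proof}
For $L\in J\setminus\{0\}$ the bundles $KL$ and $K^2L$ have no $H^1$.
After choosing a Poincar\'e bundle, the spaces $H^0(KL)$ and $H^0(K^2L)$
are thus the fibres of vector bundles $A$ and $B$ on $J\setminus\{0\}$,
of ranks 3 and 9. The spaces $V_x$, for all $x\in\bp^3$, are the fibres
of $\mathcal V=\ker(V\otimes\oo_{\bp^3}\to\oo(1))$, which has rank 3 and
determinant $\oo(-1)$. Multiplication is a map of rank 9 bundles
\[
\mu:\mathcal V\boxtimes A\longrightarrow\oo\boxtimes B,
\]
and $\Delta=\det\mu$ is a section of $\oo(3)\boxtimes M$, where
$M=\det B\otimes(\det A)^{-3}$. The origin has codimension 4 in $J$, so
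$M$ extends to $J$ and $\Delta$ extends to $\bp^3\times J$.

If $x=p\in C$, the image of $\mu$ lies in the proper subspace
$H^0(K^2L(-p))$. So $\Delta$ vanishes on $C\times J$; that is,
$\Delta\in I\otimes H^0(J,M)$. If $x\notin C$, then by (\ref{ex}) the
map $\mu(x,\cdot)$ computes the cohomology of the family $E_x\otimes L$.
As $E_x$ is semistable, (A) shows that $\Delta(x,\cdot)$ is an equation
of $D_{E_x}$ away from the origin, and hence everywhere. In particular
$M\cong\cl$.
\end{proof}

For $L\in J$ write $\Delta_L=\Delta(\cdot,L)\in I$. This cubic form,
which may be zero, is defined up to a nonzero scalar. It vanishes at
$x\notin C$ if and only if $h^0(E_x\otimes L)>0$. So (\ref{sub}) gives,
for $D\in S^2C$,
\begin{equation}\label{line}
L\in W_2-D\quad\Longrightarrow\quad
\Delta_L\ \text{vanishes on}\ \overline D.
\end{equation}
By Serre duality the divisor of $\trig\oplus\trigg$ is
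$D_0=(\trig-\Theta)+(\trigg-\Theta)$, and lemma \ref{stable} gives
\begin{equation}\label{quad}
L\in D_0\quad\Longleftrightarrow\quad\Delta_L\in QV.
\end{equation}
Let $I_{pq}\subset I$ be the subspace of cubics vanishing on
$\overline{pq}$.

\begin{prop}\label{span}
The cubics $\Delta_L$ with $L\in J$ span $I$. For general $p,q\in C$,
those with $L\in W_2-p-q$ span $I_{pq}$.
\end{prop}

\begin{proof}
We claim that $\Delta_L\neq0$ for general $L$ in the irreducible divisor
$\trig-\Theta$. Up to scalars only one section $s$ of $\cl$ vanishes on
this divisor, since the residual theta divisor $\trigg-\Theta$ does not
move. If the claim failed we would therefore have $\Delta=G\otimes s$
for a single cubic $G$. But $G$ has a zero $x\notin C$, whereas
$\Delta(x,\cdot)\neq0$.

Take general points $p,q,r\in C$ and put $L=\trig(-p-q-r)$. By the claim
and (\ref{quad}), $\Delta_L=Q\alpha$ for a nonzero linear form $\alpha$.
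Since $\trig(-r)$ is effective we have $L\in W_2-p-q$, and likewise for
the other two pairs of points. By (\ref{line}), $\Delta_L$ vanishes on
the three sides of the triangle $pqr$, none of which lies on $Q$. Thus
\begin{equation}\label{plane}
\Delta_{\trig(-p-q-r)}=Q\cdot(\text{an equation of the plane }pqr).
\end{equation}
These cubics span the hyperplane $QV\subset I$. By (\ref{quad}), any
$L\notin D_0$ supplies a cubic outside it. This proves the first
assertion.

Now fix general $p,q$. The cubics $\Delta_L$ with $L\in W_2-p-q$ lie in
$I_{pq}$ by (\ref{line}). As $r$ varies, those in (\ref{plane}) span
$Q\cdot H^0(K-p-q)=I_{pq}\cap QV$, which has codimension at most one in
$I_{pq}$. It remains to find one outside $QV$, that is, to see that
$W_2-p-q\not\subset D_0$. This holds for general $p,q$ because the
difference map $W_2\times W_2\to J$ is surjective: its differential is
an isomorphism at any four points of $C$ which span $\bp^3$.
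\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Contraction with $\Delta$ is a linear map
\[
\iota:I\dual\longrightarrow H^0(J,\cl),\qquad
\iota(\xi)(L)=\xi(\Delta_L).
\]
It is injective by proposition \ref{span}, and we use the same letter
for its projectivisation. Since $\lambda(x)$ is evaluation at $x$,
proposition \ref{det} says that
\begin{equation}\label{key}
\iota(\lambda(x))=D_{E_x}\qquad\text{for all }x\in\bp^3\setminus C.
\end{equation}
Each $D_{E_x}$ contains $C-C$, because
$h^0(E_x(p-q))\geq h^0(E_x)-2>0$. The points $\lambda(x)$ span $\bp^4$,
so by (B) the map $\iota$ is an isomorphism $\bp^4\to\pgam$.

Letting $x$ range over $\bp^3\setminus Q$ in (\ref{key}) and taking
closures, we obtain $\iota(\ct)=\ww^2$ from proposition \ref{dense}.
Taking $x\in Q\setminus C$, we obtain $\iota(t_0)=\trig\oplus\trigg$
from lemma \ref{stable}. By (\ref{line}), each pencil $\iota(l_{pq})$
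has $W_2-p-q$ in its base locus.

Only uniqueness remains. For general $p,q$, proposition \ref{span} shows
that $\iota(\xi)$ vanishes on $W_2-p-q$ if and only if $\xi$ annihilates
$I_{pq}$, that is, if and only if $\xi\in l_{pq}$. Any isomorphism
$\iota'$ as in part~1 must therefore satisfy
$\iota'(l_{pq})=\iota(l_{pq})$ for general $p,q$. The secants excluded
here sweep out at most a surface. A general point $x\in\bp^3$ is off
this surface and lies on six secants, since projection from $x$ maps $C$
birationally to a nodal plane sextic. Hence $\lambda(x)$ is the
intersection of two lines preserved by $\iota^{-1}\iota'$, and is a
fixed point. So $\iota^{-1}\iota'$ fixes $\ct$ pointwise. As $\ct$ is
irreducible and spans $\bp^4$, it follows that $\iota'=\iota$.
\end{proof}

\begin{rem}
By (\ref{key}), projection of $\ww^2$ from the node sends a stable
bundle $E_x$ to $x$. On the other hand, the inclusion
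$\bigwedge^2U\cong U\dual\hookrightarrow V$ in the proof of proposition
\ref{dense} is the wedge product of sections, and its image is $V_x$. So
the projection is the rational map sending $E$ to the image of
$\bigwedge^2H^0(E)\to H^0(K)$, as was also shown in \cite{OPP}.
\end{rem}

\section{$\pgam$ and the moduli space}

The following result is not needed for theorem \ref{main}. It shows that
the cubic is the whole intersection of the moduli space with $\pgam$,
and it replaces the spectral curve argument of \cite{OPP}, theorem 4.1.

\begin{prop}\label{cut}
Let $C$ have any genus $g>2$, and let $E$ be a semistable rank $2$
bundle with determinant $K$ such that $C-C\subset D_E$. Then either
$h^0(E)\geq3$, or some line subbundle of $E$ has two independent
sections. In particular, $\ww^2=\pgam\cap\su$ when $C$ is
nonhyperelliptic of genus $4$.
\end{prop}

\begin{proof}
Suppose that neither alternative holds. Then $H^0(E)\otimes\oo\to E$ is
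generically injective, so $h^0(E(-q))=0$ for general $q\in C$. By
Riemann--Roch and Serre duality, $h^0(E(q))=2$. Since $0\in D_E$, there
is a line subbundle $N\subset E$ with $h^0(N)=1$. It has degree at most
$g-1$, so $h^1(N)>0$, and hence $h^0(N(q))=1$ for general $q$. Thus
$H^0(E(q))$ has a basis with one member in $N(q)$ and one not in $N(q)$.
These two sections are independent at a general point $p$. So
$h^0(E(q-p))=0$, a contradiction.

Now let $g=4$, and let $E$ represent a point of $\pgam\cap\su$. If $E$
is stable, its line subbundles have degree at most 2 and carry no
pencil, so $h^0(E)\geq3$. Otherwise we may take $E=N\oplus KN^{-1}$ with
$\deg N=3$. Both summands have the same $h^0$, so either alternative
forces $h^0(N)\geq2$, and $E=\trig\oplus\trigg$. By theorem \ref{main},
this point lies in $\ww^2$, and $\ww^2\subset\pgam$.
\end{proof}

\end{document}
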